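\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Char}{char}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Floor}[1]{\left\lfloor #1\right\rfloor}

\title[Optimal Numbers of Generators]{The Optimal Number of Generators for Azumaya Algebras with Unitary Involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a ring of Krull dimension $d$ that is finitely generated over an infinite field. Cantor and First proved that Azumaya $R$-algebras of degree $n\geq 2$ with unitary involution are generated by $\lfloor\frac{d}{2n-2}+\frac32\rfloor$ elements, and gave examples needing about half as many. We find the optimal bound for all $n$ and $d$. It equals the Cantor--First bound, except when $n=2$ and $d\equiv 3\pmod 4$, where it is smaller by one. The optimal bound holds over every noetherian ring with infinite residue fields.

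We also show that the bound $\lfloor\frac{d}{n-1}\rfloor+2$ of First, Reichstein and Williams for Azumaya algebras without involution is optimal when $n\geq 3$ or $d$ is even, and is not optimal when $n=2$ and $d\equiv3\pmod 4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring and let $(B,\tau)$ be an Azumaya $R$-algebra of degree $n\geq2$ with a unitary involution. Thus, the center $S$ of $B$ is quadratic \'etale over $R$, the algebra $B$ is Azumaya of degree $n$ over $S$, and $\tau$ restricts to the standard involution of $S$. Let $\gen_R(B,\tau)$ be the least number of elements generating $B$ as a unital $R$-algebra with involution, and define $\gen_R(A)$ likewise for an Azumaya $R$-algebra $A$ of degree $n$ without involution. We ask how large these numbers can be in terms of $n$ and $d=\dim R$.

First and Reichstein \cite{FR} extended Forster's bound on the number of generators of a module to algebras. Stronger bounds come from the codimension of the variety of non-generating tuples. When $R$ is finitely generated over an infinite field, First, Reichstein and Williams \cite[Thm.~1.5(a)]{FRW} and Cantor and First \cite[Cor.~1.2]{CF} proved in this way that, respectively,
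\begin{equation}\label{EQ:known}
\gen_R(A)\leq\Floor{\frac{d}{n-1}}+2
\qquad\text{and}\qquad
\gen_R(B,\tau)\leq\Floor{\frac{d}{2n-2}+\frac32}.
\end{equation}
It is asked in \cite[\S1]{FRW} whether the first bound holds over all noetherian rings.

The known lower bounds are smaller by a factor of about $2$. In characteristic $0$, there are algebras with $\gen_R(A)\geq\lfloor\frac{d}{2n-2}\rfloor+2$ for $n\geq3$ \cite[Thm.~1.5(b)]{FRW} and with $\gen_R(A)\geq2\lfloor\frac d4\rfloor+2$ for $n=2$ \cite{GW}. They give unitary examples needing about $\frac{d}{4n-4}$ generators \cite[Rmk.~6.2]{CF}. Williams \cite{Wil} had found an obstruction of the expected codimension in the Chow ring of $B\mathrm{PGL}_n$. He suggested that the factor $2$, which enters through a Lefschetz theorem, could be reduced.

We close the gap in the unitary case. For $n\geq2$ and $d\geq0$, put
\[
g(n,d)=\begin{cases}
\frac{d+1}{2} & \text{if $n=2$ and $d\equiv3\pmod4$},\\[2pt]
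\Floor{\frac{d}{2n-2}+\frac32} & \text{otherwise}.
\end{cases}
\]

\begin{thm}\label{TH:main}
Let $n\geq2$ and $d\geq0$.
\begin{enumerate}[label=(\roman*)]
\item Let $R$ be a noetherian ring of dimension at most $d$ and let $(B,\tau)$ be an Azumaya $R$-algebra of degree $n$ with unitary involution. Then $\gen_R(B,\tau)\leq\lfloor\frac{d}{2n-2}+\frac32\rfloor$. If the residue fields of $R$ are infinite, then
\[\gen_R(B,\tau)\leq g(n,d).\]
\item Let $k$ be a field, with $\Char k\neq2$ if $n=2$ and $d\equiv1\pmod4$. There are a purely transcendental extension $K/k$, a smooth $K$-ring $R$ of dimension $d$ and an algebra $(B,\tau)$ as in \textup{(i)} such that
\[\gen_R(B,\tau)=g(n,d).\]
Unless $n=2$ and $d\equiv1\pmod4$, such examples also exist with $K=\CC$. If $n\geq3$, they exist over every formally real field $K$.
\end{enumerate}
\end{thm}

In particular, $g(n,d)$ is the exact maximum in the setting of \cite[Cor.~1.2]{CF}. For instance, the Cantor--First bound for $n=2$ and $d=3$ is $3$, but two generators always suffice. Without involution, we obtain:

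\begin{thm}\label{TH:no-inv}
Let $n\geq2$ and $d\geq0$.
\begin{enumerate}[label=(\roman*)]
\item Every Azumaya algebra $A$ of degree $n$ over a noetherian ring $R$ of dimension at most $d$ satisfies $\gen_R(A)\leq\lfloor\frac{d}{n-1}\rfloor+2$. If $n=2$, $d\equiv3\pmod4$ and the residue fields of $R$ are infinite, then $\gen_R(A)\leq d+1$.
\item Over $\CC$, and over a purely transcendental extension of any given field, there is a smooth ring $R$ of dimension $d$ carrying such an $A$ with $\gen_R(A)\geq\lfloor\frac d{n-1}\rfloor+2$ if $n\geq3$, and $\gen_R(A)\geq2\lfloor\frac d2\rfloor+2$ if $n=2$. For $n\geq3$, such examples also exist over every formally real field.
\end{enumerate}
\end{thm}

Some related questions are not settled here. Theorem~\ref{TH:no-inv} leaves a gap of one when $n=2$ and $d\equiv1\pmod4$. We do not prove the improved bounds for $d\equiv3\pmod4$ in the presence of finite residue fields. Also, unlike the examples of \cite{FRW,GW}, ours are not constructed over every field of characteristic $0$.

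\medskip

Our method is to view elements of the algebra as vector fields on its Severi--Brauer scheme. Generators have no common zero, so a top Chern class must vanish. We test this class in the Chow group of zero-cycles, where nothing is lost in the dimension. The base varieties follow familiar constructions for projective modules, namely Swan's real examples \cite{Swan}, Mohan Kumar's hypersurface complements \cite{MK}, and complex varieties with many zero-cycles, as in Murthy's work \cite{Mur}. The extension of \eqref{EQ:known} to noetherian rings is a direct application of a theorem of Gabber, Liu and Lorenzini \cite{GLL}.

Most of the work lies in the exceptional case. There we must construct a nowhere vanishing section of a bundle of rank $d+1$ on a conic bundle of dimension $d+1$, which is not affine. For $d=3$, we use an auxiliary symplectic bundle to place the zeros of a section on a curve along which they can be removed. The general case follows by induction in steps of $4$.

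Section~\ref{sec:conv} fixes notation, and Section~\ref{sec:gp} treats general position over noetherian rings. The examples are built in Sections~\ref{sec:split} and~\ref{sec:one}. Sections~\ref{sec:three} and~\ref{sec:exc} prove the exceptional upper bound and complete the proofs of both theorems.

\section{Conventions}\label{sec:conv}

Rings are commutative and $X=\Spec R$. Finitely generated projective modules are identified with vector bundles, and pullbacks are not indicated in the notation. For a line bundle $L$, we write $L^j$ for a tensor power and $L^{\oplus j}$ for a direct sum. The projective bundle $\PP(E)$ parametrizes lines in $E$. Chow groups and Chern classes are as in \cite{Ful}.

By Nakayama's lemma, a tuple generates $A$ or $(B,\tau)$ if and only if it does so at every geometric point of $X$. The non-generating $r$-tuples form a closed subset of the vector bundle $A^{\oplus r}$ or $B^{\oplus r}$, defined locally by determinants. We use the following facts.
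\begin{enumerate}[label=(F\arabic*)]
\item Over an algebraically closed field, the non-generating $r$-tuples have codimension $(r-1)(n-1)$ for $A$ \cite[Prop.~7.1]{FRW} and $(2r-1)(n-1)$ for $(B,\tau)$ \cite[Thm.~1.1]{CF}.
\item Over an algebraically closed field, $(B,\tau)$ is $\M_n\times\M_n$ with $(a,b)\mapsto(b^{\mathrm t},a^{\mathrm t})$. Its maximal subalgebras are of two kinds: the pairs $(a,b)$ preserving $U$ and $U^\perp$ respectively, for a nontrivial subspace $U$; and the pairs $(a,pap^{-1})$, for an invertible symmetric or alternating matrix $p$ \cite[Props.~4.1, 5.1]{CF}.
\item Over any field, $\gen(B,\tau)=1$ \cite[Prop.~5.7]{CF}. It is well known that $\gen(A)=2$.
\end{enumerate}

\section{General Position over Noetherian Rings}\label{sec:gp}

The following is a special case of \cite[Thm.~2.1]{GLL}.

\begin{thm}[Gabber--Liu--Lorenzini]\label{TH:GLL}
Let $R$ be noetherian and let $Z\subseteq\mathbb A^N_R$ be closed of dimension less than $N$. If every fiber of $\mathbb A^N_R\to X$ has a rational point outside $Z$, then some section of $\mathbb A^N_R\to X$ avoids $Z$.
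\end{thm}

\begin{prp}\label{PR:noeth}
The bounds \eqref{EQ:known} hold over every noetherian ring of dimension at most $d$.
\end{prp}

\begin{proof}
Let $r=\lfloor\frac{d}{2n-2}+\frac32\rfloor$, so that $(2r-1)(n-1)>d$. Choose a surjection $R^N\to B^{\oplus r}$ and let $Z\subseteq\mathbb A^N_R$ be the preimage of the non-generating tuples. By (F1), $\dim Z\leq d+N-(2r-1)(n-1)<N$. By (F3), Theorem~\ref{TH:GLL} applies, and it yields $r$ generators. The proof for $A$ is the same.
\end{proof}

We also need to control the dimension of loci that cannot be avoided. The argument is of a standard kind; compare \cite[\S2]{GLL}. For the rest of this section, $R$ is noetherian of finite dimension with infinite residue fields. For a point $y$ of an $R$-scheme $Y$ of finite type, lying over $\mathfrak p\in X$, put
\[
\delta(y)=\dim R/\mathfrak p+\operatorname{trdeg}_{k(\mathfrak p)}k(y),
\qquad \delta(Y)=\sup_{y\in Y}\delta(y).
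\]
By the dimension inequality \cite[Thm.~15.5]{Mat}, $\delta$ drops strictly under proper specialization. If $Y$ is finite over $R$, then $\delta(Y)=\dim Y$. If $\delta(Y)<0$, then $Y$ is empty.

\begin{lem}\label{LM:gp}
Let $Y_1,\dots,Y_m$ be schemes of finite type over $\mathbb A^N_R$. There is $a\in R^N$ such that the pullbacks $Y_{i,a}$ along $a:X\to\mathbb A^N_R$ satisfy $\delta(Y_{i,a})\leq\delta(Y_i)-N$ for all $i$.
\end{lem}

\begin{proof}
By induction, we may take $N=1$. Let $y$ be the generic point of a component of some $Y_i$, lying over $\mathfrak p$. The $a\in R$ with $y\in Y_{i,a}$ form at most one coset of $\mathfrak p$, and $R/\mathfrak p$ is infinite. A group is not a finite union of cosets of subgroups of infinite index \cite{Neu}. Hence, for some $a$, no $Y_{i,a}$ contains such a generic point.
\end{proof}

Let $P$ be a finitely generated module with generators $p_1,\dots,p_N$. A \emph{general} element of $P$, or of a coset $p_0+P$, means an element $p_0+\sum a_ip_i$ with $a$ given by Lemma~\ref{LM:gp} for the finitely many schemes under discussion. We use this in two ways.
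\begin{itemize}
\item If $P$ is projective of rank $j$ and $Y$ is of finite type over its total space, then the pullback of $Y$ along a general element has $\delta\leq\delta(Y)-j$.
\item If a constructible condition on $a$ has codimension at least $j$ at each geometric point of an $R$-scheme $Y$, then for a general element it holds on a locus in $Y$ with $\delta\leq\delta(Y)-j$.
\end{itemize}

\section{Split Algebras Requiring Many Generators}\label{sec:split}

Let $A$ be an Azumaya algebra of degree $n\geq2$ and let $T$ be the relative tangent bundle of its Severi--Brauer scheme. Each $a\in A$ defines a section of $T$. At a geometric point, given by a line $c\subseteq k^n$, this section is the map $c\to k^n/c$ induced by $a$. So it vanishes exactly when $ac\subseteq c$. Consequently, $r$ generators of $A$ give a nowhere vanishing section of $T^{\oplus r}$.

\begin{prp}\label{PR:split}
Let $X$ be a smooth affine variety of dimension $d$ and let $L$ be a line bundle on $X$. Put $\lambda=c_1(L)$ and $A=\End_R(L\oplus R^{\oplus(n-1)})$.
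\begin{enumerate}[label=(\roman*)]
\item If $n\geq3$ and $\lambda^d\neq0$ in $\CH_0(X)$, then $\gen_R(A)\geq\lfloor\frac d{n-1}\rfloor+2$.
\item If $n=2$ and $2\lambda^d\neq0$ in $\CH_0(X)$, then $\gen_R(A)\geq2\lfloor\frac d2\rfloor+2$.
\end{enumerate}
\end{prp}

\begin{proof}
The Severi--Brauer scheme of $A$ is $\PP(L\oplus R^{\oplus(n-1)})$. Its Chow ring is free over $\CH(X)$ on $1,\xi,\dots,\xi^{n-1}$, where $\xi=c_1(\OO(1))$ and $\xi^{n-1}(\xi+\lambda)=0$. By the Euler sequence,
\[
h:=c_{n-1}(T)=\xi^{n-1}+(n-1)\beta,\qquad\text{where }\beta=\xi^{n-2}(\xi+\lambda).
\]
If $r$ elements generate $A$, then $h^r=0$. Moreover $r\geq2$, as $A$ is not commutative.

(i) We have $\xi\beta=0$, and $\beta^2=0$ because $n\geq3$. Thus
\[h^r=\xi^{r(n-1)}=(-\lambda)^{(r-1)(n-1)}\xi^{n-1}.\]
This can vanish only if $(r-1)(n-1)>d$.

(ii) Here $h=2\xi+\lambda$ and $h^2=\lambda^2$. For $j=\lfloor d/2\rfloor$, the coefficient of $\xi$ in $h^{2j+1}$ is $2\lambda^{2j}\neq0$. So $2j+1$ elements do not suffice.
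\end{proof}

The next lemma is well known.

\begin{lem}\label{LM:index}
Let $Y$ be a smooth projective $k$-variety and let $F$ be a vector bundle of rank $j$ generated by a space $H$ of sections. Suppose that $c_j(F)\in b\CH^j(Y)$. Then every closed point on the zero scheme of the generic member of $H$ has degree divisible by $b$ over $K=k(H)$.
\end{lem}

\begin{proof}
The universal zero scheme in $Y\times H$ is a vector bundle over $Y$. So every zero-cycle on its generic fiber over $H$ is rationally equivalent to the pullback of some $\alpha\in\CH_j(Y)$. That pullback has degree $\deg(c_j(F)\cdot\alpha)$.
\end{proof}

\begin{prp}\label{PR:bases}
For every $d\geq0$, there is a smooth affine $K$-variety $X$ of dimension $d$ with a line bundle $L$ such that
\begin{enumerate}[label=(\roman*)]
\item $\lambda^d\neq0$, if $K$ is formally real;
\item $2\lambda^d\neq0$, if $K$ is a suitable purely transcendental extension of a given field;
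\item $2\lambda^d\neq0$, if $K=\CC$.
\end{enumerate}
\end{prp}

\begin{proof}
The case $d=0$ is clear. In (i) and (ii), let $X$ be the complement of a hypersurface in $\PP^d_K$ and let $L=\OO(1)$. If $b$ divides the degree of every closed point of the hypersurface, then the degree induces a map $\CH_0(X)\to\mathbb Z/b$ sending $\lambda^d$ to $1$. For (i), use $\sum x_i^2=0$ and $b=2$. For (ii), use the generic cubic and $b=3$, by Lemma~\ref{LM:index}.

For (iii), let $E$ be an elliptic curve and $X=(E-\{0\})^d$. The Mumford--Roitman theorem \cite[Ch.~10]{Voi} says that a smooth projective complex $d$-fold whose $\CH_0$ is supported on a divisor has no nonzero holomorphic $d$-forms. Applied to $E^d$, it gives $\CH_0(X)\neq0$. This group is generated by images of $\operatorname{Pic}(E-\{0\})\cong E(\CC)$, so it is divisible. Hence some point $x=(x_1,\dots,x_d)$ satisfies $2\cdot d!\,[x]\neq0$. Take $L=\OO(x_1)\boxtimes\dots\boxtimes\OO(x_d)$, for which $\lambda^d=d!\,[x]$.
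\end{proof}

Now give $B=A\times A^{\mathrm{op}}$ the exchange involution $\tau$. As noted in \cite[Rmk.~6.2]{CF}, the components of $r$ generators of $(B,\tau)$ are $2r$ generators of $A$. The examples above therefore satisfy
\begin{equation}\label{EQ:lower}
\gen_R(B,\tau)\geq
\begin{cases}
\Floor{\frac d{2n-2}+\frac32}& n\geq3,\\[2pt]
\Floor{\frac d2}+1& n=2.
\end{cases}
\end{equation}
The right hand side is $g(n,d)$, unless $n=2$ and $d\equiv1\pmod4$.

\section{Quaternion Algebras and the Case $d\equiv1\pmod4$}\label{sec:one}

From now on, $n=2$. Let $S$ be the center of $B$. Composing $\tau$ with the standard involution $b\mapsto\bar b$ of $B$ over $S$ gives a semilinear automorphism of order $2$. By Galois descent, $B=Q\otimes_RS$ for a degree-$2$ Azumaya $R$-algebra $Q$, and $\tau$ is the product of the standard involutions. Every pair $(Q,S)$ arises in this way. As a module, $S\cong R\oplus L$ with $L=\det S$, and the discriminant gives $L^2\cong R$.

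At a geometric point, $B=\M_2\times\M_2$ and $\tau(a,a')=(\bar a',\bar a)$. This is the model in (F2), after conjugating the second factor by $[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}]$. So a tuple $(a_i,a_i')_{i=1}^r$ fails to generate if and only if
\begin{enumerate}
\item[(N1)] the $2r$ matrices $a_i,a_i'$ have a common eigenvector, or
\item[(N2)] $a_i'=pa_ip^{-1}$ for all $i$, with $p$ in a fixed $2$-dimensional subvariety of $\mathrm{PGL}_2$.
\end{enumerate}

Let $\pi:C\to X$ be the Severi--Brauer scheme of $Q$, let $T$ be its relative tangent bundle, and let $V=Q/R$. On each geometric fiber, $T\cong\OO(2)$. The map $V\to\pi_*T$ of Section~\ref{sec:split} is an isomorphism. An $r$-tuple in $B$ thus gives a section of $T\otimes S^{\oplus r}$, every section arises in this way, and the section has a zero over a geometric point exactly when (N1) holds there.

\begin{prp}\label{PR:one}
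Let $\Char k\neq2$ and $d=2r-1$ with $r$ odd. Over a purely transcendental extension $K$ of $k$, there is a smooth ring $R$ of dimension $d$ carrying a degree-$2$ algebra $(B,\tau)$ with $\gen_R(B,\tau)\geq r+1$.
\end{prp}

\begin{proof}
Let $m=2r-2$. Let $q_{11},q_{12},q_{22}$ be quadratic forms on $\PP^m$ with indeterminate coefficients, and let $K$ be generated over $k$ by these coefficients and two more indeterminates $q_0,\theta$. Write $\eta$ for the hyperplane class of $\PP^m$ and $\zeta$ for $c_1(\OO(1))$ on $\PP(\OO\oplus\OO(-1)^{\oplus2})$. In this projective bundle, let $C'$ be the divisor of class $2\zeta$ given by
\[
q_0z_0^2+q_{11}z_1^2+2q_{12}z_1z_2+q_{22}z_2^2=0 .
\]
Let $\Delta\subseteq\PP^m$ be given by $q_{11}q_{22}=q_{12}^2$, let $\Theta\subseteq\PP^1$ be given by $u^2=\theta v^2$, and put
\[
X=(\PP^1-\Theta)\times(\PP^m-\Delta),\qquad \overline C=\PP^1\times C'.
\]
The part $C$ of $\overline C$ over $X$ is a smooth conic bundle, hence the Severi--Brauer scheme of some $Q$. By adjunction, $T$ is the restriction of a line bundle $\overline T$ on $C'$ of class $h=\zeta-2\eta$. Let $L=\OO_{\PP^1}(1)$ and $\lambda=c_1(L)$. The trivialization $u^2-\theta v^2$ of $L^2$ on $X$ makes $S=R\oplus L$ a quadratic \'etale algebra. Put $B=Q\otimes S$.

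We claim that every closed point of $\overline C-C$ has degree divisible by $4$. A point over $\Theta$ gives a point of $C'_{K(\sqrt\theta)}$. The defining equations of $C'$ form a base point free system, so that point has even degree over $K(\sqrt\theta)$ by Lemma~\ref{LM:index}. A point of $\Delta$ lifts, with the same residue field, to the subscheme
\[q_{11}z_1+q_{12}z_2=q_{12}z_1+q_{22}z_2=0\]
of $\PP^m\times\PP^1$. Sections of this form generate $\OO(2,1)^{\oplus2}$, whose top Chern class is $(2\eta+\lambda)^2=4\eta^2+4\eta\lambda$. Lemma~\ref{LM:index} now proves the claim.

If $r$ elements generated $(B,\tau)$, then $\EE=\overline T^{\oplus r}\oplus(\overline T\otimes L)^{\oplus r}$ would have a nowhere vanishing section on $C$. Then $c_{2r}(\EE)\cap[\overline C]$ would be represented by a cycle on $\overline C-C$, of degree divisible by $4$. However, $\deg\zeta^{m+2}=m+1$, the coefficient of $\eta^m$ in $(1-\eta)^{-2}$. Therefore
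\[
\deg\big(h^r(h+\lambda)^r\cap[\overline C]\big)=r\deg\big(2\zeta(\zeta-2\eta)^{m+1}\big)\equiv2r(m+1)\equiv2\pmod4,
\]
a contradiction.
\end{proof}

\section{Quaternion Algebras in Dimension $3$}\label{sec:three}

In the remaining sections, $R$ is noetherian of finite dimension with infinite residue fields. We keep $Q$, $C$, $T$ and $V$, and let $S=R\oplus L$ for a line bundle $L$. The goal of this section is:

\begin{prp}\label{PR:three}
If $\dim R\leq3$, then $T\otimes\End(S)$ has a nowhere vanishing section.
\end{prp}

We will use the following consequence of Nakayama's lemma and $T\cong\OO(2)$.
\begin{enumerate}
\item[(E)] If the geometric fibers of a closed subscheme $Y\subseteq C$ have length at most $2$, then $Y$ is finite over $X$ and $\HH^0(C,T\otimes P)\to\HH^0(Y,T\otimes P)$ is onto for every vector bundle $P$ on $X$.
\end{enumerate}

Our first lemma removes zeros lying on a suitable curve. It plays the role of the subtraction principles in the theory of Euler class groups of affine schemes; compare \cite{BS}.

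Let $P$ be a bundle of rank $4$ on $X$ and let $s$ be a section of $\EE=T\otimes P$. Let $\Gamma\subseteq C$ be a closed subscheme with ideal $I$, such that $\Gamma\to X$ is a closed immersion. Suppose that $s|_\Gamma=tu$, where $t\in R$ and $u$ is a nowhere vanishing section of $\EE|_\Gamma$. Let $u^\perp\subseteq\EE^\vee|_\Gamma$ be the annihilator of $u$, and define
\[
\bar\theta:u^\perp\to I/(I^2+tI),\qquad \phi\mapsto\tilde\phi(s),
\]
where $\tilde\phi$ is a local lift of $\phi$ to $\EE^\vee$. The choice of lift does not matter, since the coordinates of $s$ lie in $I+(t)$.

\begin{lem}\label{LM:remove}
Suppose that $\dim\Gamma\leq1$, that all zeros of $s$ lie on $\Gamma$, and that $\bar\theta$ lifts to a surjection $\theta:u^\perp\to I/I^2$. Then $\EE$ has a nowhere vanishing section.
\end{lem}

\begin{proof}
The subscheme $\Gamma_2$ defined by $I^2$ has fibers of length at most $2$. An extension $v$ of $u$ to $\Gamma_2$ gives a lift $\theta_v(\phi)=\phi(s-tv)$ of $\bar\theta$. Adding $v'\in\EE\otimes I/I^2$ to $v$ changes $\theta_v$ by $\phi\mapsto-t\phi(v')$. Since $\Gamma$ is affine and $u^\perp$ is a summand of $\EE^\vee|_\Gamma$, we can arrange that $\theta_v=\theta$. By (E), $v$ extends to $C$. We choose a general extension.

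Let $\Delta$ be the zero scheme of $s\wedge v$. Near a point of $\Gamma$, take a basis of $\EE$ ending with $v$. The first three coordinates of $s$ define $\Delta$, and they generate $I/I^2$ because $\theta$ is onto. So $\Delta=\Gamma$ near $\Gamma$, and $\Delta'=\Delta-\Gamma$ is closed.

Let $c$ be a geometric point of $\pi^{-1}\pi(\Gamma)-\Gamma$. On the fiber through $c$, we may change $v$ by any section of $\OO(2)^{\oplus4}$ vanishing doubly at the point of $\Gamma$. Thus $v(c)$ is arbitrary. As $s(c)\neq0$, the condition $c\in\Delta$ has codimension $3$. Since $\delta(\pi^{-1}\pi(\Gamma))\leq2$, it holds nowhere for general $v$. Hence the closed sets $\pi(\Gamma)$ and $\pi(\Delta')$ are disjoint.

Choose $\varepsilon\in R$ with value $1$ on $\pi(\Gamma)$ and $0$ on $\pi(\Delta')$. The section $(1-\varepsilon)s+\varepsilon v$ has the values of $u$ on $\Gamma$ and of $s$ on $\Delta'$. Elsewhere, $s$ and $v$ are independent. So it vanishes nowhere.
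\end{proof}

To find $s$ and $\Gamma$, we introduce a symplectic bundle. On $C$ there are subbundles $V_-\subseteq V_0\subseteq V$. At a line $c\subseteq k^2$, the space $V_0(c)$ is the image of the matrices preserving $c$, and $V_-(c)$ is the image of the nilpotent ones among them. We have
\[
V_-=T^{-1},\qquad V_0/V_-=\OO,\qquad V/V_0=T,
\]
and $V_-(c)\not\subseteq V_0(c')$ for $c\neq c'$. Give the rank-$6$ bundle
\[
N=V^\vee\oplus(V\otimes L)
\]
on $X$ the $L$-valued symplectic form $\omega((\phi,v),(\phi',v'))=\phi(v')-\phi'(v)$. On $C$, the subbundle $N_-=V_0^\perp\oplus(V_-\otimes L)$ is isotropic, and
\[
N_-=T^{-1}\otimes S,\qquad N_-^\perp/N_-=S,\qquad N/N_-^\perp=T\otimes S.
\]
The pairings between these quotients are induced by the determinant $[\cdot,\cdot]:S\times S\to L$. A \emph{frame} is a fiberwise injective map $e:S\to N$ with isotropic image. It is a pair of orthogonal, everywhere independent elements $e_1\in N$ and $e_2\in N\otimes L^{-1}$.

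Let $\tilde C=C\times_X\PP(S)$ and let $\ell\subseteq S$ be the tautological line bundle. The preimage $\Lambda\subseteq N_-^\perp$ of $\ell$ is a Lagrangian subbundle of $N$ on $\tilde C$. To a frame $e$ we attach:
\begin{itemize}
\item the section $s:S\to N\to N/N_-^\perp$ of $\EE=T\otimes\End(S)$, with zero scheme $Z\subseteq C$;
\item the zero scheme $Y\subseteq\tilde C$ of the map $\ell\to N/\Lambda$ induced by $e$;
\item the Hilbert scheme $H$ of length-$2$ subschemes in the fibers of $Y\to X$.
\end{itemize}

\begin{lem}\label{LM:frame}
If $\dim R\leq3$, there is a frame such that:
\begin{enumerate}[label=(\alph*)]
\item $\delta(Y)\leq2$ and $\delta(Z)\leq0$;
\item the geometric fibers of $Z\to X$ have length at most $1$;
\item at no point of $\tilde C$ do we have both $e(\ell)\subseteq N_-$ and $e(S)\subseteq\Lambda$;
\item $\delta(H)\leq1$.
\end{enumerate}
\end{lem}

\begin{proof}
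Choose $e_1$ general in $N$. It vanishes nowhere, so $e_1^\perp\otimes L^{-1}$ is a bundle of rank $5$. Choose $e_2$ general in this bundle. Dependence on $e_1$ has codimension $4$, so $e$ is a frame. Now consider a scheme of finite type over the scheme of all frames, and suppose its geometric fibers over $X$ have dimension at most $j$. Applying Lemma~\ref{LM:gp} twice, its pullback along $e$ has $\delta\leq3+j-6-5=j-8$. It remains to count dimensions over an algebraically closed field.

(a) The triples $(c,\ell,e)$ with $e(\ell)\subseteq\Lambda$ have dimension $2+3+5=10$. The pairs $(c,e)$ with $e(S)\subseteq N_-^\perp$ have dimension at most $1+7=8$, since $\omega$ is nonzero on the $4$-dimensional space $N_-^\perp$.

(b) For a length-$2$ subscheme $\xi\subseteq\PP^1$, let $N_\xi$ be the kernel of $N\to\HH^0(\xi,T\otimes S)$. This map has rank $2$ on the summand $V\otimes L$ and is nonzero on $V^\vee$, so $\dim N_\xi\leq3$. If $\xi=\{c,c'\}$, then $N_\xi$ is a $2$-dimensional complement of $N_-(c)$ in $N_-^\perp(c)$, because $N_-(c)\cap N_-^\perp(c')=0$. The pairs $(\xi,e)$ with $e(S)\subseteq N_\xi$ thus have dimension at most $2+4$ for reduced $\xi$, and $1+6$ otherwise. Both numbers are less than $8$.

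(c) The triples in question have dimension at most $2+2+3=7$.

(d) We show that the pairs $(\xi,e)$ with $\xi\subseteq Y$ of length $2$ have dimension at most $9$. There are three cases.
\begin{itemize}
\item $\xi=\{(c,\ell),(c',\ell')\}$ with $\ell\neq\ell'$. The two Lagrangians are distinct: this is clear if $c=c'$, and otherwise their intersection lies in $N_{\{c,c'\}}$. The frame is given by a vector in each, and orthogonality is a nontrivial condition. This gives $4+5$.
\item $\xi$ is nonreduced and embeds in $\PP(S)$. Then $\Hom(S,N)\to\HH^0(\xi,\Hom(\ell,N))$ is bijective, so $\xi$ imposes $6$ independent linear conditions on $\Hom(S,N)$. This gives $3+6$.
\item $\xi=\xi_0\times\{\ell\}$. Then $e(\ell)\subseteq\Lambda\cap N_{\xi_0}$, with $\Lambda$ taken at one point of $\xi$. If $\xi_0$ is reduced, this intersection is a line, giving $3+1+5$. Otherwise it has dimension at most $2$, giving $2+2+5$, unless $\Lambda=N_{\xi_0}$. The latter occurs for at most one $\ell$ per $\xi_0$, giving $1+3+5$.\qedhere
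\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PR:three}]
Fix a frame as in Lemma~\ref{LM:frame}. By (d), no fiber of $Y\to X$ contains a curve. So $Y$ is finite over $X$, and in particular affine.

\smallskip
\emph{Step 1. Two equations for $Z$ in $Y$.}
On $Y$, the map $\ell\to\Lambda/N_-=\ell$ induced by $e$ is multiplication by a function $t$, and $s$ factors through $S/\ell$. On the subscheme $D=\{t=0\}$, the frame embeds $\ell$ as a subbundle of $T^{-1}\otimes S$. By isotropy, this subbundle pairs to zero with $s(S/\ell)\subseteq T\otimes S$. Hence $s=\nu\cdot e|_\ell$ on $D$, for a unique section $\nu$ of
\[M=\Hom(S/\ell,\,T^2\otimes\ell).\]
Let $\tilde Z\subseteq D$ be the zero scheme of $\nu$. Over $Z$, the frame induces $e^0:S\to N_-^\perp/N_-=S$, and $\tilde Z$ is defined in $Z\times_X\PP(S)$ by $e^0(\ell)=0$. We have $\det e^0=0$ by isotropy, and $e^0$ is nowhere zero by (c). Thus $\tilde Z\to Z$ is an isomorphism.

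We set up coordinates near a point $z\in\tilde Z$. Choose a local basis $x,y$ of $S$ on $X$ such that $\ell$ is spanned by $x_w=x+wy$, where $w$ is a fiber coordinate on $\PP(S)$. Trivialize $L$ by $[x,y]$. Locally on $C$, trivialize $T$ and split the filtration of $V$. Then $N=\OO^2\oplus\OO^2\oplus\OO^2$, with $N_-$ the last summand, and
\[
\omega((p,a,q),(p',a',q'))=[p,q']+[a,a']+[q,p'].
\]
Write $e(x_w)=(p,a,q)$ and $e(y)=(p',a',q')$, and put
\[f=[x_w,a],\qquad\gamma=[x_w,a'].\]
Then $Y$ is defined by $f$ and the entries $p_1,p_2$ of $p$, and $a=tx_w$ on $Y$. On $\tilde Z$ we have $p=p'=a=0$. So $q\neq0$ at $z$, and $\gamma\neq0$ at $z$ by (c). Moreover,
\begin{equation}\label{EQ:dw}
\partial_wp=0\quad\text{and}\quad\partial_wf=\gamma\qquad\text{on }\tilde Z.
\end{equation}
In particular, the fiber of $Y\to X$ has a tangent space of dimension at most $1$ at $z$.

\smallskip
\emph{Step 2. The curve $\Gamma$.}
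Extend $\nu$ to a section $\nu_0$ of $M$ on $Y$. Let $\Gamma$ be the zero scheme of $\tilde\nu=\nu_0+t\rho$, with $\rho\in\HH^0(Y,M)$ general. Then $\Gamma\cap D=\tilde Z$, and $\dim\Gamma\leq1$ by (a).

We claim that $\Gamma$ contains no length-$2$ subscheme $\xi$ of a geometric fiber. Let $j=\dim t\OO_\xi$. The condition $\tilde\nu|_\xi=0$ has codimension at least $j$ in $\rho$. This excludes $j=2$, by (d). If $j<2$ and $\xi\subseteq\Gamma$, then $\xi$ meets $\tilde Z$. By (a) and the tangent space bound in Step~1, the subschemes meeting $\tilde Z$ form a locus with $\delta\leq0$. This excludes $j=1$. Finally, $j=0$ forces $\xi\subseteq\tilde Z$, contrary to (b).

Therefore the finite morphism $\Gamma\to X$ is a closed immersion. We identify $\Gamma$ with its image in $C$, and lift $t|_\Gamma$ to $R$. Then $Z$ is the subscheme $t=0$ of $\Gamma$.

\smallskip
\emph{Step 3. The section $u$.}
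Work on $Y$ near $z\in\tilde Z$, and choose $q^*$ with $[q^*,q]=1$. Isotropy gives $[p',q]=t\gamma$, so $p'=\alpha q+t\gamma q^*$ for some $\alpha$. By the definition of $\nu$, we can write $\alpha=\tilde\nu+t\kappa$. With $u'=\kappa q+\gamma q^*$, we get
\begin{equation}\label{EQ:u}
p'=\tilde\nu q+tu',\qquad[p',u']=-\gamma\tilde\nu\qquad\text{on }Y.
\end{equation}
Define a section $u$ of $\EE|_\Gamma$ near each $z$ by $u(x_w)=0$ and $u(y)=u'$, and by $u=s/t$ on $\Gamma-Z$. These definitions agree by \eqref{EQ:u}. We have $s|_\Gamma=tu$, and $u$ vanishes nowhere because $\gamma$ is a unit at each $z$.

\smallskip
\emph{Step 4. Lifting $\bar\theta$.}
Let $I$ and $\tilde I$ be the ideals of $\Gamma$ in $C$ and $\tilde C$. Since $\tilde C\to C$ is smooth, there is a split exact sequence
\[
0\to I/I^2\to\tilde I/\tilde I^2\to\Omega\to0,\qquad \Omega=\Omega_{\tilde C/C}|_\Gamma=\Hom(S/\ell,\ell).
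\]
The equations of $Y$, together with a lift of $\tilde\nu$ to first order along $\Gamma$, give a surjection
\[
\tilde G:=\big(\Hom(\ell,N/\Lambda)\oplus M\big)^\vee|_\Gamma\longrightarrow\tilde I/\tilde I^2 .
\]
The kernel $G$ of $\tilde G\to\Omega$ is a bundle of rank $3$ which surjects onto $I/I^2$. The bundle $N/\Lambda$ is an extension of $T\otimes S$ by $S/\ell$. Using $\det S=\ell\otimes S/\ell$, we obtain canonical isomorphisms
\begin{equation}\label{EQ:det}
\det G\cong\det\tilde G\otimes\Omega^{-1}\cong T^{-4}\cong\det\EE^\vee|_\Gamma\cong\det u^\perp .
\end{equation}

We now construct an isomorphism $\psi:u^\perp|_Z\to G|_Z$ lifting $\bar\theta$. As $Z$ is artinian, we may work at one point $z$. There $\tilde G$ has a basis $\hat p_1,\hat p_2,\hat f,\hat\nu$ corresponding to the equations $p_1,p_2,f,\tilde\nu$. A basis of $u^\perp$ consists of the functionals $\phi_1,\phi_2$ giving the entries of $\sigma(x_w)$, for $\sigma\in\EE$, and $\phi_3(\sigma)=[\sigma(y),u']$.

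The map $\bar\theta$ may be computed inside $\tilde I/(\tilde I^2+t\tilde I)$, using lifts of the $\phi_i$ to $\tilde C$. We find $\bar\theta(\phi_i)=p_i$ for $i=1,2$. By \eqref{EQ:u}, $\bar\theta(\phi_3)=-\gamma\tilde\nu+b_1p_1+b_2p_2+b_3f$ for some $b_i$. Put
\[
\psi(\phi_1)=\hat p_1,\qquad\psi(\phi_2)=\hat p_2,\qquad
\psi(\phi_3)=-\gamma\hat\nu+b_1\hat p_1+b_2\hat p_2+b_3\hat f .
\]
These elements lie in $G|_Z$, since $\bar\theta$ takes values in $I/(I^2+tI)$. By \eqref{EQ:dw}, $\gamma^{-1}\hat f$ maps to $dw\in\Omega|_Z$, and
\[
\psi(\phi_1)\wedge\psi(\phi_2)\wedge\psi(\phi_3)\wedge\gamma^{-1}\hat f=\hat p_1\wedge\hat p_2\wedge\hat f\wedge\hat\nu .
\]
Under \eqref{EQ:det}, both $\phi_1\wedge\phi_2\wedge\phi_3$ and $(\hat p_1\wedge\hat p_2\wedge\hat f\wedge\hat\nu)\otimes(dw)^{-1}$ correspond to the chosen basis of $T^{-4}$, up to signs that depend only on ordering conventions. Hence $\psi$ is an isomorphism, and $\det\psi$ is the restriction of an isomorphism $\det u^\perp\to\det G$ defined on all of $\Gamma$.

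Since $\Gamma$ is affine of dimension at most $1$, Serre's splitting theorem shows that both $u^\perp$ and $G$ are isomorphic to $\OO^{\oplus2}\oplus\det G$. So some isomorphism $\psi_0:u^\perp\to G$ has the same determinant as $\psi$ on $Z$. Over the artinian scheme $Z$, the automorphism $\psi_0^{-1}\psi$ is a product of elementary automorphisms for this decomposition, and these lift to $\Gamma$. Thus $\psi$ lifts to an isomorphism $u^\perp\to G$. Its composite with $G\to I/I^2$ is a surjective lift of $\bar\theta$, and Lemma~\ref{LM:remove} finishes the proof.
\end{proof}

\section{The Case $d\equiv3\pmod4$}\label{sec:exc}

We keep the notation of Section~\ref{sec:three} and assume that $L^2\cong R$. Then $S^\vee\cong S$ and $\End(S)\cong S^{\oplus2}$. The next proof uses the classical transitivity argument for symplectic modules; see \cite{Bass}.

\begin{lem}\label{LM:affine}
Let $\Sigma\subseteq C$ be a closed subscheme that is finite over $X$ and has dimension at most $4$. If $N$ has a frame over $\Sigma$, then $T\otimes S^{\oplus2}$ has a nowhere vanishing section on $\Sigma$.
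\end{lem}

\begin{proof}
Since $\Sigma$ is affine, the filtration of $V$ splits on it. So $N$ is the orthogonal sum of $\OO\oplus L$ and $N'=(T\otimes S)\oplus(T^{-1}\otimes S)$. For $(\beta,v)\in L\oplus N'$ and $(\alpha,v')\in L^{-1}\oplus(N'\otimes L^{-1})$, we have the isometries
\begin{align*}
(a,b,p)&\mapsto(a,\ b+a\beta+\omega(p,v),\ p+av),\\
(a,b,p)&\mapsto(a+b\alpha-\omega(p,v'),\ b,\ p+bv').
\end{align*}
Write $e_1=(a,b,p)$. After a general isometry of the first kind, $(b,p)$ vanishes nowhere. Indeed, it cannot vanish where $a=0$, and elsewhere its vanishing has codimension $5$. An isometry of the second kind then makes $a=1$, and another of the first kind gives $e_1=(1,0,0)$.

Now $e_2$ is orthogonal to $e_1$ and independent of it. So its component $(p_+,p_-)$ in $N'\otimes L^{-1}=(T\otimes S^\vee)\oplus(T^{-1}\otimes S^\vee)$ vanishes nowhere. Choose functionals with $\phi_+(p_+)+\phi_-(p_-)=1$. Then $(p_+,\phi_-)$ is a nowhere vanishing section of $T\otimes(S^\vee\oplus S)$.
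\end{proof}

\begin{prp}\label{PR:section}
If $\dim R\leq4j-1$ with $j\geq1$, then $T\otimes S^{\oplus2j}$ has a nowhere vanishing section.
\end{prp}

\begin{proof}
The case $j=1$ is Proposition~\ref{PR:three}, so let $j\geq2$. Choose $e_1\in N$ general, and then $e_2$ general in the module of elements of $N\otimes L^{-1}$ orthogonal to $e_1$. The vanishing of $e_1$ has codimension $6$. Where $e_1\neq0$, dependence of $e_2$ on $e_1$ has codimension $4$. So $(e_1,e_2)$ is a frame outside a closed subscheme $W\subseteq X$ of dimension at most $4j-5$.

By induction, $T\otimes S^{\oplus(2j-2)}$ has a nowhere vanishing section over $W$. Let $s'\in V\otimes S^{\oplus(2j-2)}$ be a general lift of it, with zero scheme $\Sigma\subseteq C$. Then $\Sigma$ lies over $X-W$, and $\delta(\Sigma)\leq4j-(4j-4)=4$. The vanishing of $s'$ on an entire fiber has codimension $12(j-1)>4j-1$, so it does not occur. Hence the fibers of $\Sigma$ have length at most $2$.

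By Lemma~\ref{LM:affine} and (E), there is a section $s''$ of $T\otimes S^{\oplus2}$ on $C$ with no zero on $\Sigma$. The pair $(s',s'')$ vanishes nowhere.
\end{proof}

This takes care of (N1). It remains to avoid (N2).

\begin{lem}\label{LM:perturb}
Let $B=Q\otimes S$ be as in Section~\ref{sec:one}. Suppose that $r\geq2$, that $\dim R\leq2r-1$, and that $T\otimes S^{\oplus r}$ has a nowhere vanishing section. Then $\gen_R(B,\tau)\leq r$.
\end{lem}

\begin{proof}
Put $P=S^{\oplus r}$ and lift the section to $b\in Q\otimes P=B^{\oplus r}$. The group scheme $\mathcal G=P\rtimes\mathrm{SL}(P)$ acts on $Q\otimes P$, with $P$ acting by translation through $1\otimes P$.

At a geometric point, let $\Pi\subseteq\M_2$ be the span of $1$ and the $2r$ matrices making up $b$. These have no common eigenvector, so $\dim\Pi\geq3$. Since $2r>3$, the orbit of $b$ is the open subset of $\Pi^{2r}$ consisting of the tuples which span $\Pi$ together with $1$. None of them satisfies (N1). Those satisfying (N2) have dimension at most $r\dim\Pi+2$. So the $g\in\mathcal G$ for which $gb$ fails to generate have codimension at least $3r-2\geq2r$.

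Write $P=R^{\oplus r}\oplus L^{\oplus r}$. Each geometric fiber of $\mathcal G$ is generated by the vector groups $P$, $\Hom(R^{\oplus r},L^{\oplus r})$ and $\Hom(L^{\oplus r},R^{\oplus r})$. A long enough product of them is a vector bundle $U$ with a fiberwise dominant morphism to $\mathcal G$. On each geometric fiber, this morphism is flat on a dense open subset of $U$. The product map $U^{2r}\to\mathcal G$ is flat wherever one coordinate lies in that subset, hence outside codimension $2r$.

The points of $U^{2r}$ giving a non-generating tuple thus have codimension at least $2r>\dim R$ in each fiber. A general section of $U^{2r}$ therefore moves $b$ to a generating tuple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main}]
The first bound in (i) is Proposition~\ref{PR:noeth}. If $n=2$ and $d=4j-1$, then Proposition~\ref{PR:section} and Lemma~\ref{LM:perturb} give $\gen_R(B,\tau)\leq2j=g(2,d)$, which completes (i). For (ii), the inequality $\gen_R(B,\tau)\geq g(n,d)$ is provided by Proposition~\ref{PR:one} when $n=2$ and $d\equiv1\pmod4$, and by \eqref{EQ:lower} otherwise. All the fields $K$ used are infinite, so equality holds by (i).
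\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:no-inv}]
The first bound in (i) is Proposition~\ref{PR:noeth}. For $n=2$ and $d=4j-1$, apply Proposition~\ref{PR:section} with $Q=A$ and $L=R$. It gives $4j=d+1$ elements of $A$ without a common eigenvector at any geometric point. They generate $A$ by Burnside's theorem. Part (ii) follows from Propositions~\ref{PR:split} and~\ref{PR:bases}.
\end{proof}

\end{document}
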